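\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\let\leq=\leqslant
\let\geq=\geqslant
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title{On the density of cyclotomic lattices constructed from shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moustrou proved that, in infinitely many dimensions $n$, a lattice packing of density at least $0.89\,n\log\log n/2^n$ can be found with $\exp(1.5n\log n(1+o(1)))$ binary operations. We give a short elementary proof of this theorem. It consists in shearing one cyclotomic lattice at random, as in an existence proof of Autissier, and rounding the shear to a grid. It uses no codes, prime ideals, primes in arithmetic progressions, discriminants or covering radii. The lattices it produces are symplectic up to scaling.
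\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_n$ be the largest density of a packing of $\R^n$ by equal balls whose centers form a lattice. The Minkowski--Hlawka theorem \cite{Hla} gives $\Delta_n\geq 2/2^n$, and Rogers \cite{Rog} replaced the numerator by a multiple of $n$. Using lattices acted on by roots of unity, Venkatesh \cite{Ven} reached the order $n\log\log n$ along a sequence of dimensions. More recently Klartag \cite{Kla} obtained the order $n^2$. The two methods together give $n^2\log\log n$, as shown by Abuya, Gargava and Zhao \cite{AGZ} for infinitely many $n$, and by Gargava, Gr\"obner and Simkin \cite{GGS} for all large $n$.

These are existence theorems, and the cost of finding a dense lattice is a separate question. It was studied by Rush \cite{Rus} for the Minkowski--Hlawka bound, and by Gaborit and Z\'emor \cite{GZ} for the linear bound. For Venkatesh's bound, Moustrou proved the following result, which is the subject of this paper.

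\begin{theo}[{\cite[Theorem 1]{Mou}}]\label{main}
There is a deterministic algorithm which, for infinitely many $n$, outputs after $\exp(1.5n\log n(1+o(1)))$ binary operations a basis of an $n$-dimensional lattice $\Lambda$ of density
$$\Delta(\Lambda)\geq \frac{0.89\,n\log\log n}{2^n}.$$
\end{theo}

The proof in \cite{Mou} lifts the lines of $(\Z[\zeta_m]/\mathfrak P)^2$ to lattices, for a prime ideal $\mathfrak P$ of very large norm. The Siegel--Walfisz theorem and the splitting law of primes supply $\mathfrak P$. Codewords are then counted with the help of the discriminant formula and of Bayer-Fluckiger's bounds \cite{BF} for the minimum and the covering radius of an ideal. This method was put in a general framework by Campello \cite{Cam} and extended to division rings by Gargava and Serban \cite{GS}. All the effective proofs of Venkatesh's bound that we know go through such a reduction modulo a prime.

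Our proof uses none of these tools. Its starting point is Autissier's existence proof \cite{Aut}, which combines Venkatesh's symmetries with the classical average over shears (see \cite{DR,BS}). Autissier's lattices are stacks of parallel layers, slid over one another according to a parameter $x$ in a torus. The mean number of their points in a ball is a Riemann sum for its volume, and he concludes by letting the spacing of the layers tend to $0$. The lattices, this mean value formula and the symplectic structure are taken from \cite{Aut}; the orbit argument and the choice of dimensions are from \cite{Ven}.

What we add is two estimates, of a few lines each, which turn this limit over a continuous family into a finite search of the required size. First, the volume of a slice of a ball is a convex function of its squared distance to the center. Jensen's inequality then bounds the Riemann sum with an error that is quadratic in the spacing (Lemma~\ref{average}). Second, moving $x$ applies a linear map close to the identity, so $x$ may be rounded to a grid (Lemma~\ref{round}). Since we round \emph{after} averaging, the grid needs no equidistribution property, and this is why no prime has to be found. The outcome is an explicit inequality, valid for every $m\geq3$ (Theorem~\ref{density}).

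Theorem~\ref{main} follows from it by two standard facts, which play the same role in \cite{Mou}: Mertens' formula, and an algorithm for the minimum of a given lattice. The latter is only a convenience, as Remark~\ref{naive} shows.

Section 2 fixes the notation and defines the lattices. Section 3 proves Theorem~\ref{main}. In Section 4 we check that the same lattices give its symplectic version, for which \cite{Mou} uses a second family.

\section{Notations and preliminaries}

\subsection{Lattices in Euclidean spaces}

For a lattice $\Lambda$ in a Euclidean space of dimension $n$, we write $\Vol(\Lambda)$ for the volume of a fundamental region and $\mu(\Lambda)$ for the smallest norm of a nonzero vector. With $B(r)$ the closed ball of radius $r$ centered at $0$, the density of $\Lambda$ is
$$\Delta(\Lambda)=\frac{\Vol(B(\mu(\Lambda)))}{2^n\Vol(\Lambda)}.$$
When $n=2d$, we have $\Vol(B(r))=(\pi r^2)^d/d!$. The dual lattice $\Lambda^\#$ consists of the vectors having integral scalar product with all of $\Lambda$. Its volume is $1/\Vol(\Lambda)$.

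\subsection{Cyclotomic fields}

Let $m\geq3$ be an integer with $\omega$ distinct prime factors, and put $d=\phi(m)\geq2$ and $n=2d$. Let $\Phi_m$ be the $m$-th cyclotomic polynomial, $K$ the field $\Q[X]/(\Phi_m)$, and $\zeta$ the class of $X$. The ring $R=\Z[\zeta]$ is a lattice in $K_\R=\R[X]/(\Phi_m)$, with basis $1,\zeta,\dots,\zeta^{d-1}$. For $u,v\in K_\R$ we set
$$\langle u,v\rangle=\frac1m\sum_\xi u(\xi)\overline{v(\xi)},\qquad \|u\|^2=\langle u,u\rangle,\qquad \|u\|_\infty=\max_\xi|u(\xi)|,$$
where $\xi$ runs over the primitive complex $m$-th roots of unity. This makes $K_\R$ a Euclidean space in which multiplication by $\zeta$ is an isometry, and
$$\|\zeta^j\|\leq1,\qquad \|uv\|\leq\|u\|_\infty\|v\|.$$

The next lemma contains what we need to know about $R^\#$. The element $g$ is familiar from the description of the codifferent; see for instance \cite{LPR}.

\begin{lemm}\label{dual}
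The lattice $R^\#$ is an $R$-module, and $\mu(R^\#)\geq1$. It contains the nonzero element
$$g=\prod_{l\mid m,\ l\text{ prime}}(1-\zeta^{m/l}),\qquad\text{which satisfies}\quad \|g\|_\infty\leq2^\omega.$$
\end{lemm}

\begin{proof}
Multiplication by $\zeta$ is an isometry preserving $R$, so it preserves $R^\#$. If $a\in R^\#$ is nonzero, some $\langle a,\zeta^j\rangle$ is a nonzero integer, and so $\|a\|\geq1$.

The polynomial $G=\prod_l(1-X^{m/l})\in\Z[X]$ vanishes at an $m$-th root of unity exactly when that root is not primitive. Hence $g\neq0$, and $\langle g,\zeta^j\rangle=\frac1m\sum_{\xi^m=1}G(\xi)\xi^{-j}$. This is an integer, because every sum $\sum_{\xi^m=1}\xi^k$ equals $0$ or $m$. Finally, each factor of $G(\xi)$ has modulus at most $2$.
\end{proof}

\subsection{Cyclotomic lattices constructed from shears}

From now on, balls are taken in the orthogonal sum $K_\R^2$, of dimension $n$. Fix an integer $T\geq m$. Following \cite[Lemme 3.2]{Aut}, up to normalization, we attach to $x\in K_\R$ the lattice
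$$\Lambda_x=\{(a+gxb,\ b/T)\ :\ a\in R^\#,\ b\in R\}.$$
It depends only on $x$ modulo $R$, because $gR\subset R^\#$. For $h\in K_\R$, the shear
\begin{equation}\label{shear}
(u,v)\longmapsto(u+Tghv,\ v)
\end{equation}
has determinant $1$ and maps $\Lambda_x$ onto $\Lambda_{x+h}$. As $\Lambda_0=R^\#\times T^{-1}R$, all these lattices have volume $T^{-d}$.

Multiplication of both coordinates by $\zeta$ is an isometry preserving $\Lambda_x$. The orbit of a nonzero vector has exactly $m$ elements, since $\zeta^j-1$ is invertible in $K$ for $0<j<m$.

\section{The density of cyclotomic lattices constructed from shears}

The finite family to be searched is obtained by restricting $x$ to a grid.

\begin{defi}\label{family}
Put $Q=2^\omega dT^2$. The family $\mathcal L$ consists of the $Q^d$ lattices $\Lambda_x$ with
$$x=\frac1Q\sum_{j=0}^{d-1}c_j\zeta^j,\qquad c_j\in\{0,1,\dots,Q-1\}.$$
\end{defi}

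The average, however, is taken over the whole torus.

\begin{lemm}\label{average}
Let $0<r<\rho<1$ satisfy $r^2+d/(12T^2)\leq\rho^2$. For $x$ uniform in $K_\R/R$,
$$\E\,|B(r)\cap(\Lambda_x\setminus\{0\})|<T^d\Vol(B(\rho)).$$
\end{lemm}

\begin{proof}
For $t\in\R$, let $S(t)$ be the volume of $\{u\in K_\R:\|u\|^2\leq t\}$. It is proportional to $\max(t,0)^{d/2}$, hence nondecreasing and convex.

We count the vectors $(a+gxb,b/T)$ according to $b$. The value $b=0$ contributes nothing, since $\mu(R^\#)>r$. If $b\neq0$, then $gb$ is invertible in $K$, so $x\mapsto gxb$ is a surjective homomorphism of tori $K_\R/R\to K_\R/R^\#$. Thus $gxb+R^\#$ is a uniformly random translate of $R^\#$. The mean number of its points in a set is the volume of that set times $1/\Vol(R^\#)=\Vol(R)$. Therefore
\begin{equation}\label{mean}
\E\,|B(r)\cap(\Lambda_x\setminus\{0\})|=\sum_{b\in R\setminus\{0\}}\Vol(R)\,S\Big(r^2-\frac{\|b\|^2}{T^2}\Big).
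\end{equation}

Consider the fundamental region $P=\{\sum_{j<d}t_j\zeta^j:-\frac12\leq t_j<\frac12\}$ of $R$. For a uniform point of $P$, the $t_j$ are independent, with mean $0$ and variance $1/12$. So the mean of $\|w\|^2$ over $w\in b+P$ is
$$\|b\|^2+\frac1{12}\sum_{j<d}\|\zeta^j\|^2\leq\|b\|^2+\frac d{12},$$
and the mean of $\rho^2-\|w\|^2/T^2$ is at least $r^2-\|b\|^2/T^2$. By Jensen's inequality,
$$\Vol(R)\,S\Big(r^2-\frac{\|b\|^2}{T^2}\Big)\leq\int_{b+P}S\Big(\rho^2-\frac{\|w\|^2}{T^2}\Big)\,dw.$$
The sets $b+P$ tile $K_\R$, and the integral for $b=0$ is positive. Hence \eqref{mean} is less than
$$\int_{K_\R}S\Big(\rho^2-\frac{\|w\|^2}{T^2}\Big)\,dw=T^d\int_{K_\R}S(\rho^2-\|v\|^2)\,dv,$$
which equals $T^d\Vol(B(\rho))$ by Fubini's theorem.
\end{proof}

\begin{theo}\label{density}
For all integers $T\geq m\geq3$, some lattice $\Lambda\in\mathcal L$ has density
$$\Delta(\Lambda)>\Big(1-\frac{3d}{T}\Big)\frac m{2^n}.$$
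\end{theo}

The passage from the torus to the grid is given by the following lemma.

\begin{lemm}\label{round}
For every $x\in K_\R$, some $\Lambda\in\mathcal L$ satisfies $\mu(\Lambda)\geq(1-1/T)\,\mu(\Lambda_x)$.
\end{lemm}

\begin{proof}
Round the coordinates of $x$ in the basis $(\zeta^j)_{j<d}$ to multiples of $1/Q$. This gives $h$ with $\Lambda_{x+h}\in\mathcal L$ and $\|h\|_\infty\leq d/Q$, so that $\|Tgh\|_\infty\leq T2^\omega d/Q=1/T$. The shear \eqref{shear}, which maps $\Lambda_x$ onto $\Lambda_{x+h}$, thus moves every vector by at most $1/T$ times its norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Define $\rho$ by $T^d\Vol(B(\rho))=m$, that is, $\rho^2=(m\,d!)^{1/d}/(\pi T)$. From $(d/e)^d\leq m\,d!\leq m^d$, $\pi e<12$ and $T\geq m$, we get
$$\frac d{12T}<\rho^2<1.$$
So Lemma~\ref{average} applies with $r^2=(1-1/T)\rho^2$, and some $\Lambda_x$ has fewer than $m$ nonzero vectors in $B(r)$. These vectors come in orbits of size $m$, so there are none, and $\mu(\Lambda_x)>r$. Lemma~\ref{round} gives $\Lambda\in\mathcal L$ with
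\begin{equation}\label{minimum}
\mu(\Lambda)>(1-1/T)^{3/2}\rho.
\end{equation}
Since $\Vol(\Lambda)=T^{-d}$, we obtain $2^n\Delta(\Lambda)>(1-1/T)^{3d}m\geq(1-3d/T)m$.
\end{proof}

For the rest of the paper we take $T=\lceil m\log m\rceil$, so that $3d/T\leq3/\log m$.

\begin{coro}\label{loglog}
Let $m$ be the product of the primes $l\leq y$. If $y$ is large enough, some $\Lambda\in\mathcal L$ has density
$$\Delta(\Lambda)\geq\frac{0.89\,n\log\log n}{2^n}.$$
\end{coro}

\begin{proof}
Mertens' formula \cite{Mer} states that $m/d=\prod_{l\leq y}(1-1/l)^{-1}\sim e^\gamma\log y$, where $\gamma$ is Euler's constant. Also $n\leq m\leq y^y$, so $\log\log n\leq(1+o(1))\log y$. Theorem~\ref{density} therefore gives $2^n\Delta(\Lambda)\geq(e^\gamma/2-o(1))\,n\log\log n$, and $e^\gamma/2=0.8905\ldots$
\end{proof}

It remains to count the operations. We use the deterministic algorithm of Micciancio and Voulgaris \cite{MV}. Given a basis with rational coordinates of a lattice of rank $n$, it finds a shortest nonzero vector in time $2^{O(n)}$ times a polynomial in the size of the input.

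\begin{prop}\label{cost}
As $m\to\infty$, a basis of a densest lattice of $\mathcal L$ can be computed with $\exp(1.5n\log n(1+o(1)))$ binary operations.
\end{prop}

\begin{proof}
Since $\omega!\leq m$, we have $2^\omega=m^{o(1)}$. Together with $2^{-\omega}m\leq d\leq m$, this gives $m=n^{1+o(1)}$ and $Q=n^{3+o(1)}$. So the number of lattices is
$$Q^d=\exp(1.5n\log n(1+o(1))).$$
They all have the same volume, so it suffices to compute their minima and keep the largest.

The numbers $\langle\zeta^i,\zeta^j\rangle=\tr_{K/\Q}(\zeta^{i-j})/m$ are rational, and inverting the Gram matrix of $R$ gives a basis of $R^\#$. By Parseval's identity on $\Z/m\Z$, the map
\begin{equation}\label{coord}
u\longmapsto(\langle u,\zeta^j\rangle)_{0\leq j<m}
\end{equation}
embeds $K_\R$ isometrically in $\R^m$. In these coordinates, each lattice of $\mathcal L$ has a rational basis, computable in time polynomial in $m$. Each minimum thus costs $2^{O(n)}$ operations, a factor which is absorbed in the $o(1)$.
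\end{proof}

Corollary~\ref{loglog} and Proposition~\ref{cost} complete the proof of Theorem~\ref{main}. For arbitrary $m$, the same search reaches the density $(1-3/\log m)\,m/2^n$, which also proves \cite[Proposition 1]{Mou}. The two remarks below are not needed for these results.

\begin{rema}\label{finer}
Randomized rounding lowers the constant $1.5$ to $1.25$. In Lemma~\ref{round}, round the coordinates of $Qx$ to adjacent integers, independently and without bias. By Hoeffding's inequality \cite{Hoe}, the real or the imaginary part of a given $Qh(\xi)$ exceeds $\lambda$ in absolute value with probability at most $2e^{-2\lambda^2/d}$ each. Up to sign there are $d$ such parts, so with $\lambda^2=d\log n$ some outcome has $\|Qh\|_\infty\leq\sqrt{n\log n}$. Hence Lemma~\ref{round} and Theorem~\ref{density} hold with $Q=\lceil2^\omega T^2\sqrt{n\log n}\,\rceil=n^{5/2+o(1)}$. The search itself remains deterministic.
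\end{rema}

\begin{rema}\label{naive}
With this smaller $Q$, Theorem~\ref{main} can be proved without \cite{MV}. For large $m$ we have $\rho<1/2$, so to achieve \eqref{minimum} it is enough to maximize $\min(\mu(\Lambda),1/2)$ over $\mathcal L$. Suppose that $(a+gxb,b/T)$ has norm less than $1/2$. Then $\langle a,\zeta^j\rangle$ is the integer nearest to $-\langle gxb,\zeta^j\rangle$, so $b$ determines $a$. In turn $b$ is determined by the integers $k_j=\langle gb,\zeta^j\rangle$, $0\leq j<d$. As \eqref{coord} is an isometry, they satisfy $\sum|k_j|\leq\sqrt d\,\|gb\|\leq H$, where $H=\lceil2^\omega T\sqrt d\,\rceil$. There are at most $2^d\binom{H+d}{d}=n^{(1/2+o(1))d}$ such integer vectors, and each can be listed and tested in polynomial time. The total cost is $n^{(5/2+1/2+o(1))d}=\exp(1.5n\log n(1+o(1)))$.
\end{rema}

\section{Symplectic cyclotomic lattices}

A lattice $\Lambda$ is \emph{symplectic} if $\sigma(\Lambda)=\Lambda^\#$ for some isometry $\sigma$ with $\sigma^2=-\mathrm{Id}$. As in \cite{Aut}, the lattices above have this property once they are scaled to volume $1$.

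\begin{lemm}\label{symp}
For every $x\in K_\R$, the lattice $\Lambda=\sqrt T\,\Lambda_x$ is symplectic.
\end{lemm}

\begin{proof}
Let $u\mapsto\overline u$ be the automorphism of $K_\R$ sending $\zeta$ to $\zeta^{-1}$. It is an isometry and preserves $R$. The isometry $\sigma(u,v)=(-\overline v,\overline u)$ has square $-\mathrm{Id}$, and
$$\langle\sigma(u,v),(u',v')\rangle=\frac1m\sum_\xi(uv'-u'v)(\xi).$$
For the vectors of $\Lambda$ attached to $(a,b)$ and $(a',b')$, the terms containing $x$ cancel and $uv'-u'v=ab'-a'b$. The scalar product is then $\langle a,\overline{b'}\rangle-\langle a',\overline b\rangle\in\Z$. So $\sigma(\Lambda)\subset\Lambda^\#$, with equality because both lattices have volume $1$.
\end{proof}

Scaling does not change the density, so we recover the effective symplectic bounds of \cite[Section 4]{Mou} with no further estimate.

\begin{coro}
As $m\to\infty$, a symplectic lattice of dimension $n=2\phi(m)$ and density greater than $(1-3/\log m)\,m/2^n$ can be found with $\exp(1.5n\log n(1+o(1)))$ binary operations. For infinitely many $n$, its density is at least $0.89\,n\log\log n/2^n$.
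\end{coro}

\end{document}
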